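# Components of Shimura varieties of parahoric level: smoothness, resolutions and foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Shalit and Goren proved that two components of the special fiber $S_0(p)$ of a unitary Shimura variety of parahoric level are non-singular, one being the quotient of the other by a foliation. They asked about the "mixed" components. We treat all the components, and find that at most one further type is non-singular. Each component has a modular resolution without exceptional divisors. The resolution carries two foliations of height 1, whose quotients we describe by means of isogenies. We also list the non-singular components of the special fiber of an arbitrary local model, at every parahoric level, under a tameness condition which is automatic for $p\ge5$.

## 1. Introduction

Bad reduction is easiest to exploit when the components of the special fiber are smooth. This is so for the modular curve $X_0(p)$ [De-Ra] and for the Siegel threefold of Iwahori level [dJ]. At a general parahoric level the components are normal and Cohen–Macaulay ([Gö], [P-Z], [FHLR]). In this paper we decide when they are smooth.

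Our starting point is a theorem of de Shalit and Goren [dS-G]. Let $p$ be an odd prime, inert in an imaginary quadratic field $E$, and let $0<m<n$. Let $S$ be the special fiber of the unitary Shimura variety of signature $(n,m)$ and hyperspecial level. The scheme $S_0(p)$ classifies points $\underline A$ of $S$ together with an isotropic, $\mathcal O_E$-stable Raynaud subgroup $H\subset A[p]$ of rank $p^{2m}$. If $A$ is $\mu$-ordinary, then
$$H\simeq(\mathcal O_E\otimes\mu_p)^r\times\mathscr G[p]^s\times(\mathcal O_E/p)^t,\qquad r+s+t=m,$$
where $\mathscr G$ is the supersingular $p$-divisible group of height 2. The closure of the locus of type $(r,s,t)$ is the *horizontal component* of that type.

It is shown in [dS-G] that the horizontal component of type $(m,0,0)$ is a non-singular blow-up $S^\sharp$ of $S$, and that the one of type $(0,0,m)$ is the quotient of $S^\sharp$ by a foliation $\mathcal TS^{\sharp+}$ of rank $m^2$. The other types are left open there. The sequel [G-dS] extends the foliation and the blow-up to CM fields.

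The local model decomposes $S_0(p)$ into closed subvarieties $Y_{r,s,t}$, with $r+s+t=m$ and $s\le n-m$. The horizontal component of type $(r,s,t)$ exists when $2s\le n-m$, and is then open and closed in $Y_{r,s,t}$. Our first theorem combines Proposition 8 with Theorems 9 and 10.

**Theorem.** *(i) $Y_{r,s,t}$ is non-singular if and only if one of $r,s,t$ equals $m$. The same holds for the horizontal components. Thus the only non-singular mixed horizontal component has type $(0,m,0)$, and it occurs exactly when $n\ge3m$.*

*(ii) There is a non-singular moduli scheme $Y^\sharp_{r,s,t}$, projective and birational over $Y_{r,s,t}$. The map between them contracts no divisor, and is an isomorphism exactly over the non-singular locus.*

*(iii) $Y^\sharp_{r,s,t}$ carries foliations $\mathcal T_2\subset\mathcal T_1$ of height 1. Their quotients are non-singular, and are the images of the maps given by Frobenius together with explicit abelian schemes isogenous to $A$. On $S^\sharp$ the foliation $\mathcal T_2$ is $\mathcal TS^{\sharp+}$.*

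Part (i) raises the same question for every Shimura variety. He, Pappas and Rapoport [HPR] determined, for tame absolutely simple groups, when the whole local model is smooth or semi-stable. Haines and Richarz [H-R] settled the case of a special vertex, where the special fiber is irreducible. In type $A$ there are smoothness criteria for all affine Schubert varieties ([B-C], [R-S]), from which the type $A$ entries below could also be extracted. We answer the question component by component, in all types.

**Theorem.** *Consider a local model attached to a reductive group, a minuscule cocharacter and any parahoric subgroup. Assume that the group satisfies condition (T) of §2.2, for instance that $p\ge5$. An irreducible component of the special fiber is non-singular if and only if each of its non-trivial simple factors is listed in Theorem 7.*

Ramified groups, Weil restrictions and exceptional groups are included. For example, at Iwahori level every component is singular for $GSp_{2g}$ with $g\ge3$. The same is true for unramified unitary groups of signature $(n,m)$ with $n>m\ge2$.

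We attach to each component a segment in the building, and study the walls that it crosses. Singularities are detected by counting divisors and by passing to root subsystems. Smoothness is proved by cutting the segment. The few wildly ramified groups that violate (T), for $p=2,3$, are not treated. We also do not claim that the quotients in (iii) are, in general, components of a Shimura variety.

## 2. Background

### 2.1. The Schubert variety of a segment

Let $k=\overline{\mathbb F}_p$. Let $G$ be a simply connected, absolutely almost simple group over $k((\varpi))$ that splits over a tame extension, and fix an apartment. Its walls are the zero sets of the *affine roots* $a=\alpha+j$, where $j\in\mathbb Z$ and the gradient $\alpha$ lies in a reduced root system $R$. We write $r_a$ for the reflection in $a$. The affine roots in the sense of [Ti] are positive multiples of ours, and we call them *true roots*.

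A point $x$ lies in a facet $\mathbf f_x$, with parahoric subgroup $P_x\subset LG$. Put
$$X(x,y)=\overline{P_xP_y}/P_y .$$
This is a normal projective variety, and a Schubert variety of the corresponding Kac–Moody group ([P-R], Theorem 0.3 and §9). It depends only on the two facets, up to automorphisms of the system of true roots. We regard its points as facets of the building.

The *slope* of $a$ is $a(y)-a(x)$. A *crossing* is an affine root with $a(x)\le0<a(y)$. The crossings index the weights of the maximal torus, extended by loop rotation, on the tangent space at $\mathbf f_y$. Their number is $\dim X(x,y)$.

Inversion in $LG$ shows that $X(x,y)$ is non-singular if and only if $X(y,x)$ is. When studying $X(x,x+\lambda)$ for a translation $\lambda$, we may therefore replace $x$ by $-x$. We call this *reversal*.

For a point $o$, let $G_o$ be the reductive quotient of $P_o$. Its roots are the true roots vanishing at $o$. Those that are non-negative at $x$ define a parabolic subgroup $Q_x$. Put $X^o(x,y)=\overline{Q_xQ_y}/Q_y$. If every crossing vanishes at $o$, then $X^o(x,y)=X(x,y)$.

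### 2.2. Local models

Fix a reductive group over $\mathbb Q_p$, a minuscule cocharacter $\mu$ and a parahoric subgroup. We assume:

**(T)** *Over $\breve{\mathbb Q}_p$, every simple factor of the adjoint group is a Weil restriction of an absolutely simple group that splits over a tame extension.*

This holds if $p\ge5$, or if $p=3$ and there is no triality factor.

The irreducible components of the geometric special fiber of the normal local model are products, over the simple factors, of varieties $X(x,x+\lambda)$ ([P-Z]; [FHLR], Theorem 1.2). Here $x$ runs over the Weyl conjugates of a point in the facet defining the level. The translation $\lambda$ is determined by $\mu$, and is a sum of images of dominant minuscule coweights. Several summands occur only for ramified Weil restrictions.

Shimura varieties of abelian type have a local model diagram when $p>2$ [KPZ]. The part of the special fiber that lies over a component $X$ is then non-singular if $X$ is. The converse holds whenever the closed orbit of the local model is attained.

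### 2.3. Coordinates

The *depth* of $\lambda$ is $\max_{\alpha\in R}\langle\alpha,\lambda\rangle$. It is additive on dominant elements. The minuscule coweights of a split group have depth 1.

In type $A$ the walls are $x_i-x_j\in\mathbb Z$. In the other classical types the apartment is $\mathbb R^l$, with walls $x_i\pm x_j\in\mathbb Z$. There may also be walls $x_i\in e+\mathbb Z$, where $e\in\{0,\frac12\}$ is called an *end*. An end has type D if these walls are absent. Otherwise it has type B or C, according as their true roots have gradient $e_i$ or $2e_i$. The images of the minuscule coweights are as follows.

| Ends | Group | Depth 1 | Depth 2 |
|---|---|---|---|
| DD, $l\ge4$ | split $Spin_{2l}$ | $e_1$, $(\frac12,\dots,\frac12,\pm\frac12)$ | |
| BD, $l\ge3$ | $Spin_{2l+1}$ | $e_1$ | |
| CC, $l\ge2$ | $Sp_{2l}$ | $(\frac12,\dots,\frac12)$ | |
| BB, $l\ge2$ | ramified $Spin_{2l+2}$ | $(\frac12,\dots,\frac12)$ | $e_1$ |
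| CD, $l\ge3$ | ramified $SU_{2l}$ | $e_1$ | $(1^q,0^{l-q})$, $q\ge2$ |
| BC, $l\ge1$ | ramified $SU_{2l+1}$ | | $(1^q,0^{l-q})$, $q\ge1$ |

The *position* of a coordinate $c$ is its class in $\mathbb R/\mathbb Z$, and $|c|$ denotes its distance to $\mathbb Z$. The ends divide $\mathbb R/\mathbb Z$ into two *halves*. Two pairs of positions are *interlaced* if they are four distinct points which alternate around the circle. In type $A$ we normalize $\min\lambda_i=0$, and let $Z_j$ be the set of positions of the $x_i$ with $\lambda_i=j$.

There are two ramified exceptional cases. For triality, $R=G_2$, with roots
$$\pm2u,\quad\pm u\pm3w,\quad\pm u\pm w,\quad\pm2w.$$
For ramified $E_6$, $R=F_4$, with roots
$$\pm2u,\quad\pm2w_i,\quad\pm u\pm w_1\pm w_2\pm w_3,\quad\pm u\pm w_i,\quad\pm w_i\pm w_j.$$
In both cases, passing to true roots interchanges long and short. The image of a minuscule coweight is the translation $u\mapsto u+1$, of depth 2.

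## 3. Tests for smoothness

### 3.1. Counting divisors

Let $W'$ be the group generated by the reflections in the walls containing both $x$ and $y$. It permutes the crossings. Let $\nu$ be the number of vertices of $\mathbf f_y$ that are not vertices of $\mathbf f_x$. Note that every crossing vanishes at a common vertex of the two facets.

A *decomposition* of a crossing $a$ is a pair of distinct affine roots $b$ and $b'=-r_ab$, each of which has positive slope and vanishes somewhere on $[x,y]$. Then $b+b'=\langle b,a^\vee\rangle a$.

**Lemma 1.** *If the indecomposable crossings form $N$ orbits under $W'$, then the class group of $X(x,y)$ has rank at least $N$. If $X(x,y)$ is non-singular, then $N\le\nu$.*

*Proof.* Let $C$ be the alcove containing $x-\epsilon(y-x)+\epsilon^2v$, where $v$ is generic and $\epsilon>0$ is small. The Iwahori subgroup of $C$ stratifies $X=X(x,y)$ into affine cells. The cell of $\mathbf f_z$ has dimension $\#\{b:b(C)<0<b(z)\}$, so the cell of $\mathbf f_y$ is open. The class group is free on the cells of codimension 1.

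For a crossing $a$, the cell of $r_a\mathbf f_y$ lies in $X$. Its codimension is
$$\sum_{b(C)<0<b(r_aC)}\operatorname{sgn}b(y).$$
The root $a$ contributes 1. The other roots in the sum come in pairs $b$, $b'=-r_ab$, with $b+b'$ a positive multiple of $a$. Such a pair contributes 0 unless $b(y),b'(y)\ge0$.

Choose $a$ in an indecomposable orbit so that its gradient is maximal on $v$. If a pair contributed, one of its members, say $b$, would vanish on $[x,y]$. Then $r_b\in W'$, and the gradient of $b$ is negative on $v$. Since $\langle a,b^\vee\rangle>0$, the crossing $r_ba$ contradicts the choice of $a$. Hence each indecomposable orbit yields a cell of codimension 1, and these cells are distinct.

Each one-dimensional cell moves one vertex of $C$, and different cells move different vertices. Common vertices of $\mathbf f_x$ and $\mathbf f_y$ are constant on $X$. So there are at most $\nu$ such cells, and Poincaré duality gives the last assertion. ∎

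We shall often use the following remark, where $y=x+\lambda$.

$(\ast)$ *A decomposition of a crossing $a$ of slope 1 consists of roots longer than $a$.*

Indeed, slopes are integers, so $\langle b,a^\vee\rangle\ge2$. If $b$ were parallel to $a$, the pair would be $a\pm j$ with $j\ge1$. But $a+j$ is positive on $[x,y]$.

### 3.2. Subsystems

The next lemma is the pattern principle of [B-B] and [B-P].

**Lemma 2.** *Suppose that $X(x,y)$ is non-singular. Then so is $X^o(x,y)$ for every $o$. So is the variety $X(x,y)$ of the Levi subgroup attached to any irreducible subsystem of $R$ cut out by a subspace.*

*Proof.* In either case the roots in question are those that are trivial on a subtorus of the extended torus. The fixed locus of this subtorus is smooth. The dimension of its component through $\mathbf f_y$ is the number of crossings in the subsystem. The smaller Schubert variety therefore maps bijectively and birationally onto this component, and Zariski's Main Theorem applies. ∎

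In particular, in the classical types we may discard coordinates in order to prove that a variety is singular.

### 3.3. Cutting the segment

Call $x'\in[x,y]$ a *cut* if each vertex of $\mathbf f_{x'}$ is a vertex of $\mathbf f_x$ or of $\mathbf f_y$. Call the segment *tight* if all its points are cuts. Cuts give Billey–Postnikov decompositions, as in [R-S].

**Lemma 3.** *If $x'$ is a cut, then $X(x,y)$ is a locally trivial bundle over $X(x,x')$ with fiber $X(x',y)$. If the segment is tight, then $X(x,y)$ is non-singular.*

*Proof.* Consider the bundle
$$\overline{P_xP_{x'}}\times^{P_{x'}}X(x',y)\subset LG/P_{x'}\times LG/P_y .$$
Counting crossings shows that it has dimension $\dim X(x,y)$. It is therefore the closure of the $P_x$-orbit of $(\mathbf f_{x'},\mathbf f_y)$. On this orbit, each vertex of the first facet is either constant or a vertex of the second. Hence the closure is the graph of a morphism on $X(x,y)$.

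Open stars of vertices are convex, so subsegments of a tight segment are tight. Let $z^-$ and $z^+$ denote points just before and just after a point $z$. We can cut a tight segment into pieces $X(z^-,z)$, which are points, and $X(z,z^+)=P_z/P_{z^+}$, which are flag varieties. ∎

The vertices of $\mathbf f_{z^+}$ that are not vertices of $\mathbf f_z$ are said to be *gained* at $z\in[x,y)$. Let $\gamma$ be their total number. By convexity no vertex is gained twice, and no vertex of $\mathbf f_x$ is gained. Thus
$$\nu\le\gamma,\quad\text{with equality if and only if the segment is tight.}\tag{3.1}$$
If $\lambda$ has depth 1, exactly one vertex is gained at $z$ for each simple factor of $G_z$ on which $\lambda$ is non-trivial.

### 3.4. Small Schubert varieties

**Lemma 4.** *Consider $X(x,y)$ when $R$ has rank 1, or $X^o(x,y)$ when $G_o$ has type $B_2$ or $G_2$. In the second case count only the walls through $o$. Suppose that $[x,y]$ meets $w\ge3$ walls, lies in none of them, and misses at least one. If the variety is non-singular, then $w=3$ and the true root of the middle wall is shorter than the other two.*

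*Proof.* We argue as in [B-M]. The preimage of the variety in the full flag variety has dimension $w$. It is a $\mathbb P^1$-bundle over a Schubert variety of a maximal parabolic, which contains one Schubert variety $X_j$ in each dimension $j\le w-1$.

Chevalley's formula [Ku] gives $h\cdot[X_j]=c_j[X_{j-1}]$, where $h$ is the hyperplane class. The sequence $(c_j)$ is one of
$$(1,2,3,4,\dots),\qquad(1,1,3,2,5,3,\dots),\qquad(1,4,3,8,5,12,\dots),$$
$$(1,1,1),\qquad(1,2,1),\qquad(1,1,2,1,1),\qquad(1,3,2,3,1).$$
Poincaré duality in the integral Chow ring forces $c_j=c_{w-j}$. This leaves only $w=3$ and $c_2=1$, which is the stated case. ∎

**Corollary 5.** *Suppose that $X(x,x+\lambda)$ is non-singular.*

*(i) The depth of $\lambda$ is at most 2. No root of slope 2 is integral at $x$, except possibly in type BC, for the root of a coordinate lying at the end of type C.*

*(ii) Suppose that the type is not BC. Let $R'$ be an irreducible subsystem cut out by a plane, on which $\lambda$ is twice a coweight of depth 1. Then the roots of slope 0 in $R'$ are integral at $x$.*

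*Proof.* Part (i) follows from Lemmas 2 and 4. Note that parallel true roots of unequal lengths occur only in type BC, where the corresponding slopes are even.

If (ii) failed, then $W'$ would be trivial for $R'$. The two long roots of slope 2 give four crossings. All slopes are even, so a decomposition of one of them would produce three parallel walls meeting $[x,y]$, contrary to (i). Hence $N\ge4>\nu$, contradicting Lemma 1. ∎

**Lemma 6.** *Let $V$ be a non-degenerate symplectic or quadratic space of Witt index $l$.*

*(i) Let $V$ be symplectic, let $W$ be isotropic of dimension $q_1$, and let $q_1+q_2=l$. The variety of isotropic $q_2$-spaces in $W^\perp$ is non-singular if $q_1=1$ or $q_2=1$. It is singular if $q_1=q_2=2$.*

*(ii) Let $V$ be symplectic with $l=3$, and let $W_1\subset W_2$ be an isotropic line and plane. The variety of such flags $L_1\subset L_2$ with $L_1\perp W_2$ and $L_2\perp W_1$ is irreducible of dimension 5, and singular.*

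*(iii) Let $L_0$ be maximal isotropic, and let $l=q+q'$ with $q,q'\ge1$. Consider the closure of the set of maximal isotropic $L$ with $\dim L\cap L_0=q'$. It is non-singular if and only if $V$ is quadratic and either $q=1$, or $q'=1$ and $\dim V$ is even.*

*Proof.* (i) For $q_2=1$ we get a projective space. For $q_1=1$ we get the odd symplectic Grassmannian [Mi]. It is smooth because the linearized isotropy equations $\operatorname{Hom}(L,W^\perp/L)\to\wedge^2L^\vee$ are surjective. For $q_1=q_2=2$, the standard chart at $L=W$ is a quadric cone of rank 8.

(ii) The standard chart at $L_\bullet=W_\bullet$ is a quadric cone of rank 6 in $\mathbb A^6$. Every irreducible component contains this Borel-fixed point.

(iii) In the symplectic case, the chart at $L_0$ is the singular cone of symmetric matrices of rank at most $q$. The identification of odd with even spinor varieties reduces the odd quadratic case to the even one, with $q'$ replaced by $q'+1$.

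In the even case, $q=1$ gives a projective space and $q'=1$ gives the whole spinor variety. Let $q,q'\ge2$. If $q$ is even, the chart at $L_0$ consists of the alternating $l\times l$ matrices of rank at most $q$. If $q$ is odd, take the chart at a space meeting $L_0$ in a hyperplane. It consists of the alternating matrices whose corner of size $l-1$ has rank at most $q-1$. Both cones are singular. ∎

## 4. The non-singular components

### 4.1. The list

Let $\lambda\ne0$ be a sum of images of dominant minuscule coweights. Put $y=x+\lambda$ and $X=X(x,y)$. Moving $x$ within its facet, we assume that no end of type D is the position of exactly one coordinate. When $\lambda=(1^q,0^{l-q})$, we call the first $q$ coordinates *moving* and the others *resting*.

**Theorem 7.** *The variety $X$ is non-singular exactly in the following cases.*

**(1)** *$R$ is simply laced, $\lambda$ has depth 1, and the number of $W'$-orbits of crossings is $\nu$. In type $A$ this means that $Z_0$ or $Z_1$ is a point, or that they are interlaced pairs.*

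**(2)** *The type is CC or BB, and $\lambda=(\frac12,\dots,\frac12)$. The coordinates of $x$ occupy one position, or two positions $u_1,u_2$ satisfying one of the following.*

- *(a) They lie in opposite open halves, and $u_1\ne-u_2$.*
- *(b) The type is CC, they lie in the same closed half, they are not both ends, and one of them has multiplicity 1.*

**(3)** *The type is BD, BB, CD or BC, $\lambda=(1^q,0^{l-q})$ is an entry of the table, and one of the following holds.*

- *(a) The moving coordinates occupy one position $u$, which is not an end. For each end $e$, the resting coordinates $z$ with $|z|$ in the closed interval between $e$ and $|u|$ all have the same value $|z|$. If there are such coordinates and this value is not $e$, then either $q=1$ and $e$ has type B or D, or there is only one of them and $e$ has type D.*
- *(b) $q=1$ and all coordinates lie at one end $e$. Either the other end has type D, or $e$ has type C and the other end has type B.*
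- *(c) The type is CD and $q=2$. The moving positions satisfy $u_1\ne\pm u_2$, and all resting coordinates lie at the end of type C.*

**(4)** *$\lambda=\omega+\omega'$, with $\omega,\omega'$ dominant images of depth 1, and no root of slope 2 is integral at $x$. Either every root of slope 0 is integral at $x$, or the type is $A$, the sets $Z_0,Z_2$ are points, and $Z_1$ is a pair interlaced with $Z_0\cup Z_2$.*

**(5)** *The group is a ramified triality, $\lambda$ has depth 2, and $x=(u,w)$ with $2u\notin\mathbb Z$ and $2w\in\mathbb Z$.*

**(6)** *The group is a ramified $E_6$ and $\lambda$ has depth 2. After permuting the $w_i$ and translating by $\mathbb Z^4\cup(\frac12+\mathbb Z)^4$, we have $x=(u,w,0,0)$, where $2u\notin\mathbb Z$ and either $|w|=0$ or $|w|>|u|$.*

By Corollary 5(i) and §2.3, only the translations $\lambda$ appearing in (1)–(6) need be considered. We take them in turn. Whenever we identify some $X^o(x,y)$ with a variety of flags, one inclusion is immediate, and equality follows by comparing the dimension with the number of crossings.

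### 4.2. Depth 1, simply laced

By $(\ast)$ every crossing is indecomposable. Different simple factors of the groups $G_z$ along the segment carry different $W'$-orbits, so $\nu\le\gamma\le N$. Lemma 1, Lemma 3 and (3.1) show that $X$ is non-singular if and only if $N=\nu$.

In type $A$ we have $N=|Z_0||Z_1|$, and $\mathbf f_y$ has $|Z_0\cup Z_1|$ vertices. So $N=\nu$ forces one of the sets to be a point, or the two sets to be disjoint pairs. If such pairs are not interlaced, all crossings vanish at a special vertex. It is common to $\mathbf f_x$ and $\mathbf f_y$, whence $\nu\le3<N$.

In the remaining cases, the $N$ orbits restrict to linearly independent affine functions on $\mathbf f_y$. For interlaced pairs, this is because the alternating sum of the four crossings is the constant $\pm1$. These functions vanish at the common vertices, so $N\le\nu$. This proves (1).

### 4.3. The translation $(\frac12,\dots,\frac12)$

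Here $R=C_l$. By $(\ast)$, the gradients $2e_i$ give one indecomposable orbit for each position. A crossing of gradient $e_i+e_j$ can only be decomposed with gradients $2e_i$ and $2e_j$. This happens exactly when $x_i$ and $x_j$ lie in the same closed half.

If there is one position, $X$ is a flag variety. If there are two positions in opposite open halves, then $N=\gamma=3$. The crossings have no common zero, so $\nu$ is the number of vertices of $\mathbf f_y$. This is 3 exactly when $u_1\ne-u_2$.

Suppose there are two positions in the same closed half. Translating by $\lambda$, we take $-\frac12\le u_1<u_2\le0$. In type BB, keep one coordinate at each position and apply Lemma 4 at the origin. The middle root is the longer one, so $X$ is singular.

In type CC, if both positions are ends, then $N=2>\nu=1$. Otherwise, after reversal and translation, $u_1>-\frac12$, and all crossings vanish at the origin. Let $q_1,q_2$ be the multiplicities. Then $X$ is a bundle of Lagrangian Grassmannians over the variety of Lemma 6(i). That lemma and Lemma 2 give condition (b).

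Finally, suppose there are at least three positions, and keep three coordinates with distinct positions. If they lie in one closed half, type BB is already excluded. In type CC, the variety $X^o(x,y)$ at the origin is that of Lemma 6(ii), or a $\mathbb P^1$-bundle over it.

Otherwise two of the three positions lie in opposite open halves. If the third is not an end, then $N=5>4\ge\nu$. If it is an end, then $N=4>3\ge\nu$. This proves (2).

### 4.4. The translations $(1^q,0^{l-q})$

Let $x_i$ be moving and $x_j$ resting. The crossings of gradient $e_i\pm e_j$ are indecomposable by $(\ast)$, because $e_j$ has slope 0. After sign changes and translations, the resting coordinates lie in $[0,\frac12]$.

#### 4.4.1. One moving position, not an end

By reversal, $0<u<\frac12$. Let $x'$ be the point of the segment whose moving coordinates equal $1-u$. We claim that it is a cut.

For a point $v$ and $0<c<\frac12$, define $v[c]$ as follows. Round each coordinate with $|v_i|<c$ to the nearest integer, and each other coordinate to the nearest point of $\frac12+\mathbb Z$. This rounding is monotone and odd, and commutes with integer translations. Hence $v[c]\in\overline{\mathbf f}_v$. Moreover, $v$ is the average of the $v[c]$. Now $x'[c]=x[c]$ for $c<u$, and $x'[c]=y[c]$ for $c>u$. The claim follows.

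The two pieces $X(x,x')$ and $X(x',y)$ correspond to the ends $\frac12$ and $0$. Each is a Schubert variety of a classical group, whose type is that of the end. It is attached to a segment
$$\text{from}\quad((-c)^q,z_1,\dots,z_{q'})\quad\text{to}\quad(c^q,z_1,\dots,z_{q'}),\qquad0\le z_j\le c.$$
Here $c$ is the distance from $u$ to the end, and the $z_j$ are the distances to the end of the resting coordinates in between.

Suppose that $z_1>z_2$. Keep these two coordinates and one moving coordinate, and rescale so that the origin is a common vertex. Let $\delta$ be the number of the equations $z_1=c$ and $z_2=0$ that hold and define walls. The gradients $e_i\pm e_j$ give $4-\delta$ orbits, whereas $\nu\le3-\delta$. So the piece is singular.

Suppose instead that all the $z_j$ equal $z$. If $q'=0$ or $z=0$, the piece is a flag variety. If $z=c$, it is the variety of Lemma 6(iii). If $0<z<c$, it is the bundle of $q$-dimensional subspaces of $L$ over that variety. Lemma 3 now gives (3a).

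#### 4.4.2. One moving position, at an end

Take this end to be $0$. Corollary 5(i), applied to $e_1+e_2$, shows that $q=1$.

Suppose that some resting coordinate $z$ is non-zero. If the end $0$ has type B or C, reduce to $x=(0,z)$. The gradients $e_1\pm e_2$ give as many orbits as $\mathbf f_y$ has vertices. The crossing with wall $x_1=0$ is indecomposable too, since no other wall of positive slope contains $x$. If the end has type D, reduce to $x=(0,0,z)$, where $N\ge3>2\ge\nu$. Thus $X$ is singular.

It remains to consider $x=0$. If the other end has type D, then $X$ is a flag variety of $G_x$. Otherwise there are three possibilities for the end $0$.

- In type B, Corollary 5(i) shows that $X$ is singular.
- In type D, reduction to $x=(0,0)$ gives $N\ge2>\nu=1$.
- In type C, the other end has type B. Here $X$ is non-singular: this is Richarz's exotic smoothness for odd ramified unitary groups [H-R].

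This gives (3b).

#### 4.4.3. Several moving positions

Take an end of type B or C as $0$, choosing type B if possible. Choose moving coordinates with $-1<u_1<u_2\le0$. If the end has type B, Lemma 4 at the origin shows that $X$ is singular. So the type is CD. Corollary 5(ii), applied to the plane of $e_1+e_3$ and $e_2+e_3$, excludes $q\ge3$. Corollary 5(i) gives $u_1+u_2\ne-1$.

Suppose that $X$ is non-singular and that a resting coordinate $z$ is non-zero. Reduce to $x=(u_1,u_2,z)$. Then $W'$ is trivial, and the gradients $e_i\pm e_3$ give four indecomposable crossings. By Lemma 1, $\mathbf f_x$ is an alcove and all other crossings are decomposable.

Decomposability of the crossings $x_1$ and $x_2$ means that $z<|u_i|$ for $i=1,2$. Then every crossing vanishes at the origin, except one of the two with gradient $e_1+e_2$. That crossing is indecomposable, a contradiction.

Conversely, let all resting coordinates be $0$, and omit them from the notation. By reversal we may assume $u_1+u_2>-1$. Put $x'=(-u_2,-u_1)$.

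If $u_2<0$, the vertices of $\mathbf f_{x'}$ are $(0,0)$, $(0,1)$ and $(\frac12,\frac12)$. The first belongs to $\mathbf f_x$ and the others to $\mathbf f_y$, so $x'$ is a cut. We have $X(x',y)=\mathbb P^1$, and
$$X(x,x')=\{L_1\subset L_2\ \text{an isotropic line and plane}:L_1\perp W\},\tag{4.1}$$
where $W$ is a line in a symplectic space of dimension $2l$. This is a $\mathbb P^{2l-3}$-bundle over $\mathbb P^{2l-2}$.

If $u_2=0$, then $\mathbf f_{x'}$ is the edge from $(0,0)$ to $(0,1)$. Again $x'$ is a cut, and both pieces are $\mathbb P^{2l-2}$. This proves (3c).

### 4.5. Sums of two coweights

Suppose that $X$ is non-singular. Corollary 5(i) gives the first condition of (4). By Corollary 5(ii), a root $\beta$ of slope 0 is integral at $x$ unless it is orthogonal to all roots of slope 2.

If $\omega=\omega'$, the roots of slope 2 span, so there is no such exception. If $\omega\ne\omega'$, then $R$ is simply laced. In types $D$ and $E_6$, the roots of slope 0 form an irreducible system that is not orthogonal to the highest root. Applying its Weyl group, we again find no exception.

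In type $A$ we conclude that $Z_0$ and $Z_2$ are points. The crossings of slope 1 form $2|Z_1|$ indecomposable orbits, so $2|Z_1|\le|Z_0\cup Z_1\cup Z_2|$. Either $|Z_1|\le1$, or $|Z_1|=2$ and the four positions are distinct.

If these four positions are not interlaced, all crossings of slope 1 vanish at a common special vertex. Of two parallel crossings of slope 2, one does not vanish there, and is indecomposable. Then $N\ge5>\nu$.

Conversely, suppose that all roots of slope 0 are integral at $x$, and no root of slope 2 is. After a translation, $x\in\mathbb R\omega+\mathbb R\omega'$. If $\omega=\omega'$, the vertices on this line are the points of $\mathbb Z\omega$, and the segment is tight.

If $\omega\ne\omega'$, the walls meet the plane of points $c\omega+c'\omega'$ in the lines on which $c$, $c'$ or $c+c'$ is an integer. If $\mathbf f_x$ is a triangle, we may take $x=\lambda/3$ or $2\lambda/3$, and the segment is tight. If it is an edge, we may take $x=\omega/2$. The midpoint of the segment lies on the edge from $\omega$ to $\lambda$, so it is a cut. The two pieces are flag varieties of $G_\omega$ and $G_\lambda$.

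In the interlaced case take $Z_1=\{0,\frac12\}$, $Z_2=\{\frac14\}$ and $Z_0=\{-\frac14\}$. The segment gains two vertices at each of two points, and $\nu=4$. So it is tight. This proves (4).

### 4.6. The ramified exceptional groups

In both cases Corollary 5(i) requires $2u\notin\mathbb Z$, which we assume.

#### 4.6.1. Triality

If $2w\in\mathbb Z$, translate so that $w=0$. The vertices on this line are $u\in\frac12\mathbb Z$, and the segment is tight.

Let $2w\notin\mathbb Z$. If $\mathbf f_x$ has a special vertex, move it to the origin and take $x$ close to it. By symmetry and reversal, $u<0<w$. The segment then meets the walls $u=0$, $u=w$ and $u=3w$.

If $\mathbf f_x$ has no special vertex, it lies in the wall of a long root of $R$. By symmetry, translation and reversal, we may assume $x=(-3w,w)$ with $0<w\le\frac14$. The segment meets the walls $u=-3w$, $u=-w$ and $u=0$.

In each case the middle one of these three walls has the longer true root, and the wall $w=0$ is missed. By Lemmas 2 and 4, $X$ is singular. This proves (5).

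#### 4.6.2. Type $E_6$

For $\{i,j,h\}=\{1,2,3\}$, the functions
$$x_1=u+w_h,\qquad x_2=u-w_h,\qquad x_3=w_i\pm w_j$$
are coordinates for a Levi subgroup of type CD. Its end of type C is $0$, and $\lambda=(1,1,0)$.

Suppose that $X$ is non-singular. By (3), either $x_3\in\mathbb Z$, or $2w_h\in\mathbb Z$ and $|x_3|>|x_1|$. It follows that two of the $w_i$ lie in $\frac12\mathbb Z$ and are congruent modulo $\mathbb Z$. We may thus assume that $x=(u,w,0,0)$. Taking $h=3$ gives the condition in (6).

Conversely, let $0<u<\frac12$, and let $w=0$ or $u<w\le\frac12$. The walls meet the $(u,w)$-plane as in type CC. By the rounding argument of §4.4.1, $x'=(1-u,w,0,0)$ is a cut.

The piece $X(x',y)$ is a flag variety, and so is $X(x,x')$ if $w\in\{0,\frac12\}$. Otherwise the crossings of $X(x,x')$ vanish at $o=(\frac12,\frac12,0,0)$. The group $G_o$ has type $C_4$, with coordinates $u+w_1-1$, $u-w_1$ and $w_2\pm w_3$. In these coordinates $X(x,x')$ is the non-singular variety (4.1), with $l=4$.

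This completes the proof of Theorem 7. ∎

## 5. The unitary Shimura variety

### 5.1. The components and their resolutions

We return to $S_0(p)$, over $k$. Let $\Sigma$ and $\overline\Sigma$ be the two types, occurring in $\omega_A$ with ranks $n$ and $m$. Consider the chain of isogenies
$$A_3=A\to A_2=A/H\to A_1=A/H^\perp\to A_0=A,$$
extended periodically. Put $\mathcal H_i=H^1_{dR}(A_i)(\overline\Sigma)$ and $\mathcal Q_i=\omega_{A_i}(\overline\Sigma)$, and let $\phi$ denote pull-back along the chain.

Locally, each $\mathcal H_i$ is a sum of three blocks, of ranks $(d_1,d_2,d_3)=(m,n-m,m)$. The map $\phi:\mathcal H_{i-1}\to\mathcal H_i$ kills the $i$-th block and is the identity on the others. In particular $\ker\phi^h=\operatorname{im}\phi^{3-h}$.

The special fiber of the local model classifies $\phi$-stable chains $\mathcal Q_\bullet$ of rank $m$ ([Ra-Zi], [Gö]). Its components $X_c$ are the closures of the orbits of the chains that are constant sums of subspaces of the three blocks, of dimensions $c_1,c_2,c_3$. The morphism from $S_0(p)$ to the quotient stack of the local model is smooth. It is surjective, because all Kottwitz–Rapoport strata are non-empty [H-Z].

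Let $Y_{r,s,t}$ be the preimage of $X_c$, where $c=(t,s,r)$. Define $Y^\sharp_{r,s,t}$ by adding to $(\underline A,H)$ periodic flags of sub-bundles
$$0=\mathcal Q_i^0\subset\mathcal Q_i^1\subset\mathcal Q_i^2\subset\mathcal Q_i^3=\mathcal Q_i,$$
subject to
$$\phi(\mathcal Q_i^h)\subset\mathcal Q_{i+1}^{h-1},\qquad\operatorname{rk}\mathcal Q_i^h=c_{i+1}+\dots+c_{i+h}.$$
The same data on the local model define a scheme $X_c^\sharp$. Resolutions of this kind, and their structure as towers of Grassmannians, are due to Feigin, Lanini and Pütz [FLP].

**Proposition 8.** *The scheme $Y^\sharp_{r,s,t}$ is non-singular, and is projective and birational over $Y_{r,s,t}$. The map contracts no divisor, and is an isomorphism exactly over the non-singular locus.*

*Proof.* It is enough to treat $X_c^\sharp$. Choose the flags by induction on $h$. Since $\mathcal Q_{i+1}^{h-1}\subset\ker\phi^2=\operatorname{im}\phi$, its preimage under $\phi$ is a sub-bundle. The choice of $\mathcal Q_i^h$ is the choice of a sub-bundle of rank $c_{i+h}$ in
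$$\phi^{-1}(\mathcal Q_{i+1}^{h-1})/\mathcal Q_i^{h-1},\qquad\text{which has rank }c_{i+h}+d_{i+1}-c_{i+1}.\tag{5.1}$$
So $X_c^\sharp$ is a tower of nine Grassmann bundles, of total dimension $nm$. Over the open orbit of $X_c$ we must have $\mathcal Q_i^h=\mathcal Q_i\cap\ker\phi^h$. Hence $X_c^\sharp$ maps birationally onto $X_c$.

The rank of the class group of $X_c^\sharp$ is the number of non-trivial Grassmannians, namely
$$\#\{i:c_i>0\}\cdot\#\{i:c_i<d_i\}=|Z_0||Z_1|.$$
By Lemma 1 and §4.2, the class group of $X_c$ has at least this rank. Push-forward is surjective, and a contracted divisor would be a non-torsion element of its kernel. So no divisor is contracted.

Over the non-singular locus, the exceptional set has pure codimension 1. It is therefore empty. ∎

### 5.2. Smoothness of the components

At a $\mu$-ordinary point, $\mathcal Q_\bullet$ is a direct summand of $\mathcal H_\bullet$, coming from the multiplicative part of $A[p^\infty]$. If $H$ has type $(r,s,t)$, the three maps $\mathcal Q_{i-1}\to\mathcal Q_i$ have kernels of ranks $t,s,r$. So the point lies over the open orbit of $X_c$. As $Y_{r,s,t}$ is normal, the horizontal component of this type is open and closed in it.

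The local-local part of $H$ corresponds to an isotropic $s$-dimensional subspace of a hermitian space of dimension $n-m$ over $\mathbb F_{p^2}$. Thus the type $(r,s,t)$ occurs if and only if $2s\le n-m$. It then occurs over every $\mu$-ordinary point.

**Theorem 9.** *The variety $Y_{r,s,t}$ is non-singular if and only if $m\in\{r,s,t\}$. If $m\notin\{r,s,t\}$ and $2s\le n-m$, the horizontal component of type $(r,s,t)$ has a singular point over every superspecial point of $S$.*

*Proof.* Apply Theorem 7(1). There are only three positions, so no interlaced pairs occur. The $n$ coordinates on which $\lambda$ takes one of its two values cannot share a position, since $n>d_i$. The other $m$ coordinates share a position exactly when some $c_i$ equals $m$. This proves the first assertion.

Let $Y$ be the horizontal component. It is proper and surjective over $S$. The morphism from $S$ to the stack of truncated Barsotti–Tate groups of level 1 with PEL structure is smooth [We]. Closure commutes with smooth base change, so membership in $Y$ depends only on the pair $(A[p],H)$ with its structure.

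Let $A$ be superspecial, and let $M$ be the covariant Dieudonné module of $A[p]$. The subspace $M_0=\ker F=\ker V$ has components of dimensions $n$ and $m$. Consider the automorphisms $1+\eta$ of $M$, where $\eta:M/M_0\to M_0$ is $\mathcal O_E$-linear and skew for the pairing. They form a vector group, which acts on the fiber of $Y$ over $A$. By Borel's theorem it fixes some $H$.

Either component of $\eta$ can be prescribed arbitrarily. Hence each component of $M(H)$ is contained in the corresponding component of $M_0$, or contains it strictly. The latter is impossible, as it has dimension $m$. So $H$ is killed by $F$ and $V$.

For this $H$, the maps $\mathcal Q_2\to\mathcal Q_3$ and $\mathcal Q_0\to\mathcal Q_1$ vanish. In the fiber of $Y^\sharp_{r,s,t}$, we may therefore replace $\mathcal Q_0^1\subset\mathcal Q_0^2\subset\mathcal Q_0$ by any flag of dimensions $t\le t+s\le m$. If $m\notin\{r,s,t\}$, the fiber has positive dimension. The point is then singular by Proposition 8. ∎

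### 5.3. The foliations and their quotients

Write $Y^\sharp=Y^\sharp_{r,s,t}$, and let $\nabla$ be the Gauss–Manin connection. For $h=1,2$, let $\mathcal T_h$ consist of the tangent vectors $\xi$ such that $\nabla_\xi$ preserves $\mathcal Q_i^j$ for all $i$ and all $j\le h$.

To describe the quotients we need the other type as well. The polarization puts $H^1_{dR}(A_i)(\Sigma)$ in horizontal duality with $\mathcal H_{-i}$. Let $\mathcal P_i^h$ be the annihilator of the sub-bundle
$$(\phi^{3-h})^{-1}(\mathcal Q^h_{3-h-i})\subset\mathcal H_{-i},$$
and put $\mathcal N_i^h=\mathcal P_i^h\oplus\mathcal Q_i^h$.

Over the open orbit, the displayed sub-bundle is $\mathcal Q_{-i}+\operatorname{im}\phi^h$, so $\mathcal N_i^h=\omega_{A_i}\cap\ker\phi^h$. By continuity, $\mathcal N_i^h$ is everywhere a sub-bundle of $\omega_{A_i}$ stable under Verschiebung. Its annihilator in $\operatorname{Lie}A_i$ is therefore the Lie algebra of a finite flat subgroup $G_i^h\subset A_i[\mathrm{Fr}]$. Put
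$$B_i^h=A_i/G_i^h .$$
These abelian schemes inherit polarizations and prime-to-$p$ level structures. Let $\mathcal M_h$ be the product of the Siegel moduli schemes that classify the $B_i^j$ with $j\le h$. We obtain a morphism
$$\rho_h=\big(\mathrm{Fr},(B_i^j)_{j\le h}\big):Y^\sharp\to Y^{\sharp(p)}\times\mathcal M_h .$$

**Theorem 10.** *The sheaves $\mathcal T_2\subset\mathcal T_1$ are foliations of height 1 on all of $Y^\sharp$, with*
$$\operatorname{rk}\mathcal T_2=t(n-m-s)+s(m-r)+r(m-t),$$
$$\operatorname{rk}\mathcal T_1=nm-t(m-t)-s(n-m-s)-r(m-r).$$
*The image of $\rho_h$ is non-singular, and $\rho_h$ identifies it with the quotient $Y^\sharp/\mathcal T_h$. On $S^\sharp\subset Y_{m,0,0}=Y^\sharp_{m,0,0}$ we have $\mathcal T_2=\mathcal TS^{\sharp+}$.*

*Proof.* Grothendieck–Messing theory identifies each tangent space of $Y^\sharp$ with one of $X_c^\sharp$, using the horizontal trivialization over $k[\epsilon]$. Under this identification, $\mathcal T_h$ is the kernel of the differential of the projection to the first $h$ stages of the tower. That projection is smooth. So $\mathcal T_h$ is a sub-bundle, and (5.1) gives its rank.

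By construction, $\nabla_\xi$ preserves $\mathcal P_i^j$ if and only if it preserves $\mathcal Q^j_{3-j-i}$. Hence $\xi\in\mathcal T_h$ if and only if $\nabla_\xi$ preserves all the $\mathcal N_i^j$ with $j\le h$.

Let $\psi:A_i\to B=B_i^j$ be the quotient map, of degree $p^g$. The horizontal map $\psi^*$ on de Rham cohomology has a kernel of constant rank $g$. It maps $\omega_B$ onto $\mathcal N_i^j$, which has corank $g$ in $\omega_{A_i}$. Comparing ranks, we get
$$\omega_B=(\psi^*)^{-1}(\mathcal N_i^j).$$
Thus $\nabla_\xi$ preserves $\mathcal N_i^j$ if and only if the Kodaira–Spencer class of $B$ along $\xi$ vanishes. It follows that $\mathcal T_h=\ker d\rho_h$ at every point. In particular, $\mathcal T_h$ is closed under brackets and $p$-th powers.

Locally, the structure sheaf of the image is generated by $\mathcal O^p_{Y^\sharp}$ and the functions pulled back from $\mathcal M_h$. All of these are killed by $\mathcal T_h$. Choose among them $f_1,\dots,f_b$ whose differentials form a basis of $\mathcal T_h^\perp$. They are part of a $p$-basis, so the functions killed by $\mathcal T_h$ are exactly those in $\mathcal O^p_{Y^\sharp}[f_1,\dots,f_b]$. The image is therefore the quotient by $\mathcal T_h$, which is non-singular ([Ek], Proposition 2.4).

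Finally, let $c=(0,0,m)$. For $j\le2$, each $\mathcal Q_i^j$ other than $\mathcal Q_1^2$ is $0$ or $\ker\phi$, hence horizontal. So $\mathcal T_2$ is defined by the single condition that $\nabla_\xi$ preserve $\mathcal P_0^2$.

Over the ordinary locus, $\mathcal P_0^2$ is the kernel of Verschiebung on $\omega_A(\Sigma)$. Preserving this kernel characterizes the foliation of [dS-G], §3.1. The sub-bundles $\mathcal T_2$ and $\mathcal TS^{\sharp+}$ thus agree on a dense open subset of $S^\sharp$, and hence everywhere. ∎
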